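\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A virial proof of the growth of Sobolev norms for the cubic
Schr\"odinger equation with a convolution potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s>1$. Guardia proved that the cubic defocusing Schr\"odinger equation on
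$\TT^2$, with any convolution potential in $H^{s_0}$, $s_0>0$, having real
Fourier coefficients, admits solutions of small mass whose $H^s$ norm is
multiplied by a large factor $\KK$ within a time $\KK^c$. We give a short,
self-contained proof with an explicit exponent $c$. It uses neither the toy
model of Colliander, Keel, Staffilani, Takaoka and Tao nor a normal form.
Energy travels along a spiral of frequencies, and its motion is forced by a
virial inequality.
\end{abstract}

\section{Introduction}
This paper gives an elementary construction of solutions with growing Sobolev
norms for the equation
\begin{equation}\label{eq:NLS}
-i\partial_tu+\Delta u+V\ast u=|u|^2u,\qquad x\in\TT^2=\RR^2/(2\pi\ZZ)^2 .
\end{equation}
The torus carries its normalized measure, and the potential
$V=\sum v_ne^{in\cdot x}\in L^2(\TT^2)$ has real Fourier coefficients. For
$u=\sum a_n(t)e^{in\cdot x}$ the equation reads
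\begin{equation}\label{eq:Fourier}
-i\dot a_n=(|n|^2-v_n)a_n+\sum_{n_1-n_2+n_3=n}a_{n_1}\ol{a_{n_2}}a_{n_3},
\end{equation}
and the Sobolev norms are
\[
\|u\|_{H^s}^2=\|a\|_s^2=\sum_{n\in\ZZ^2}\langle n\rangle^{2s}|a_n|^2,
\qquad \langle n\rangle=(1+|n|^2)^{1/2}.
\]
As in \cite{Gua12}, we take the standard Cauchy theory for granted: a smooth
initial datum generates a unique global smooth solution, and its mass
$\MM=\sum|a_n|^2$ is constant (see \cite{BG80,Bou93}; a bounded real Fourier
multiplier does not affect this). No other result is used without proof.

Conservation of mass and energy bounds the $H^1$ norm, so a large growth of the
$H^s$ norm with $s>1$ reflects a transfer of energy to high frequencies.
Bourgain proved polynomial upper bounds for this growth \cite{Bou96} and asked
whether it can be unbounded \cite{Bou00}. For $V=0$, large finite growth was
obtained by Kuksin \cite{Kuk97} for large data and by Colliander, Keel,
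Staffilani, Takaoka and Tao \cite{CKSTT} for small data. Guardia and Kaloshin
\cite{GK15} showed that, for data of small mass, it can occur in polynomial
time. Unbounded orbits are constructed in a recent preprint of Chen
\cite{Chen}.

Guardia \cite[Theorem 1.4]{Gua12} extended the result of \cite{GK15} to
equation \eqref{eq:NLS}. His theorem is the following statement for some
unspecified $\sigma>0$ and $c>0$. Our main result is a new proof of it.

\begin{theorem}\label{thm:main}
Let $s>1$, $s_0>0$, and let $V\in H^{s_0}(\TT^2)$ have real Fourier
coefficients. Fix any $\sigma>0$ and any $c>2\sigma+8/(s-1)$. For every
sufficiently large $\KK$ there are a global solution $u$ of \eqref{eq:NLS} and
a time $0<T\le\KK^c$ such that
\[
\|u(T)\|_{H^s}\ge\KK\,\|u(0)\|_{H^s}
\qquad\text{and}\qquad
0<\|u(0)\|_{L^2}\le\KK^{-\sigma}.
\]
\end{theorem}

A different choice of two parameters makes the initial $H^s$ norm small.

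\begin{theorem}\label{thm:small}
Let $s>1$, $s_0>2s$, and let $V\in H^{s_0}(\TT^2)$ have real Fourier
coefficients. There is $c>0$ such that, for every $0<\mu\le1$ and every
sufficiently large $\CCC$, some global solution of \eqref{eq:NLS} satisfies
\[
\|u(0)\|_{H^s}\le\mu,\qquad \|u(T)\|_{H^s}\ge\CCC
\qquad\text{at a time }\ 0<T\le\exp\big(c\,(\CCC/\mu)^{8/(s-1)}\big).
\]
\end{theorem}

\begin{remark}
The preprint \cite{Gua12} states a second result, its Theorem 1.5, which is
Theorem \ref{thm:small} for all $s_0>0$ and with
$T\le(\CCC/\mu)^{c\ln(\CCC/\mu)}$. We do not prove that statement, which has
since been revised in both respects. The published version \cite{Gua14} assumes
$s_0>70s/17$ (see \cite[Section 1]{Giu}). The time bound rested on an estimate
from \cite{GK15} for the size of the frequencies, which was corrected in
\cite{GK17} and now gives an exponential time. Apart from its explicit
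exponent, Theorem \ref{thm:small} is the later form of the result due to
Giuliani \cite{Giu}. For $V=0$ it contains the theorem of \cite{CKSTT}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} only needs $v_n\to0$. For $V\in H^{s_0}$,
the initial datum depends on $V$ only through $s_0$ and a bound for
$\|V\|_{H^{s_0}}$.
\end{remark}

The proofs in \cite{Gua12,Giu} rely on two substantial results: the
construction in \cite{CKSTT} of a set of $N2^{N-1}$ frequencies on which the
resonant dynamics reduces to a toy model, and the quantitative shadowing of a
heteroclinic chain in that model, which takes up most of \cite{GK15}. We need
neither.

Our mechanism is as follows. If $p\perp m$, the frequencies $0,p,p+m,m$ are in
resonance. A large and steady amplitude at frequency $0$, which we call the
pump, therefore couples $p$ and $m$ to $p+m$ at little cost in $H^s$. We iterate
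this along a spiral $p_{j+1}=p_j+m_j$, $0\le j<N$, with $m_j\perp p_j$ and
$|m_j|\simeq R$, so that $|p_j|^2\simeq(j+1)R^2$. Put about one unit of mass on
each $m_j$ and one unit at the start of the spiral. The squared $H^s$ norm is
then about $NR^{2s}$. Once the unit on the spiral has advanced a distance
comparable to $N$, the squared norm is about $N^sR^{2s}$, a gain of $N^{s-1}$.
The unit does advance, because its mean position is an almost convex function
of time. It remains to keep the pump steady. An isolated mode would rotate under
its own nonlinearity, and we cancel this rotation with three more modes.

The resonant system, the generic placement of rational frequencies followed by
a dilation, and the use of $\ell^1$ come from \cite{CKSTT}. Moving to high
frequencies to weaken the potential is the idea of \cite{Gua12}, and \cite{Giu}
also exploits the dilation to reduce the nonresonant error. Our approximation
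argument is classical averaging, much as in \cite{CDS}. The closest precedent
for the mechanism is \cite{Chen}, where one harmonic of a background solution
already couples perpendicular frequencies to their sum. There the frequencies
form a binary tree, and the background is tuned through the Birkhoff coordinates
of the one-dimensional equation. Convexity arguments of virial type are
classical \cite{Gla}. To our knowledge, the new points are the use of the
spiral, its virial inequality, and the four-mode pump.

Section \ref{sec:proof} deduces both theorems from three statements, which are
proved in Sections \ref{sec:set}, \ref{sec:orbit} and \ref{sec:approx}. The
constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend at most on
$s$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:small}}\label{sec:proof}
For $n\in\ZZ^2$, let $\AAA(n)$ be the set of triples $(n_1,n_2,n_3)$ with
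$n_1-n_2+n_3=n$ and $n_1,n_3\ne n$. To such a triple we attach the integer
\begin{equation}\label{def:Omega}
\Omega=|n_1|^2-|n_2|^2+|n_3|^2-|n|^2=-2(n_1-n)\cdot(n_3-n).
\end{equation}
It vanishes exactly when $(n_1,n_2,n_3,n)$ is a rectangle. Rectangles and
triangles are always nondegenerate, and vertices are listed in cyclic order.
The \emph{resonant system} is
\begin{equation}\label{eq:res}
-i\dot r_n=\EE_n(r):=-|r_n|^2r_n+\sum_{\AAA(n),\ \Omega=0}
r_{n_1}\ol{r_{n_2}}r_{n_3}.
\end{equation}
We study it on the following set of frequencies.

\begin{theorem}\label{thm:set}
Let $N$ be a large integer and $R=N^{3N+3}$. There is a set $\La\subset\ZZ^2$
of $2N+5$ distinct points
\[
q_0=0,\ q_1,\ q_2,\ q_3,\qquad p_0,\dots,p_N,\qquad m_0,\dots,m_{N-1}
\]
with the following properties.
\begin{description}
\item[$1_\La$] The quadruples $(q_0,q_1,q_2,q_3)$ and $(0,p_j,p_{j+1},m_j)$,
$0\le j<N$, are rectangles.
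\item[$2_\La$] Any three points of $\La$ that form a right triangle are
vertices of one of these rectangles.
\item[$3_\La$] $|q_k|\le2N^{-3}R$, $\ |p_0|\le3R$ and $R\le|m_j|\le2R$.
\end{description}
\end{theorem}

Since $p_{j+1}=p_j+m_j$ and $m_j\perp p_j$, for large $N$ we have
\begin{equation}\label{eq:sizes}
|p_j|^2\ge jR^2\qquad\text{and}\qquad
\langle n\rangle\le e^{N^2}\quad\text{for all }n\in\La .
\end{equation}

\begin{theorem}\label{thm:orbit}
Let $N$ be large and $T_0=N^4/30$. System \eqref{eq:res} has a global solution
$r$ supported in $\La$ such that $\|r(t)\|_{\ell^1}\le6$ for all $t$,
$\|r(0)\|_s\ge1$, and
\[
\|r(T_0)\|_s\gtrsim N^{(s-1)/2}\,\|r(0)\|_s .
\]
\end{theorem}

To pass to equation \eqref{eq:NLS}, take an amplitude $0<\de\le1$ and an
integer $L\ge1$. Let $u=\sum a_n(t)e^{in\cdot x}$ be the solution with
\begin{equation}\label{def:datum}
u(0,x)=\de\sum_n r_n(0)e^{i\nu(n)\cdot x},\qquad \nu(n)=L\big(2n+(1,0)\big).
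\end{equation}
The shift by $(1,0)$ keeps these frequencies away from the origin. Indeed, for
all $n\in\ZZ^2$,
\begin{equation}\label{eq:nu}
|\nu(n)|\ge L,\qquad
\tfrac12L\langle n\rangle\le\langle\nu(n)\rangle\le3L\langle n\rangle .
\end{equation}

\begin{theorem}\label{thm:approx}
There is an absolute constant $A$ with the following property. Let $T_0\ge1$,
and let $r$ be a finitely supported solution of \eqref{eq:res} with
$\|r(t)\|_{\ell^1}\le6$ on $[0,T_0]$. Suppose that
\begin{equation}\label{cond:eta}
\eta:=L^{-2}+\de^{-2}\sup_{|n|\ge L}|v_n|\le e^{-AT_0}.
\end{equation}
Then, at time $T=\de^{-2}T_0$, the solution with datum \eqref{def:datum}
satisfies
\[
\sum_{n\in\ZZ^2}\Big|\,\de^{-1}|a_{\nu(n)}(T)|-|r_n(T_0)|\,\Big|\le e^{-T_0}.
\]
\end{theorem}

The time $T$ does not involve $L$, so the exponential smallness required in
\eqref{cond:eta} costs nothing in Theorem \ref{thm:main}.

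\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ and $T_0$ from Theorem \ref{thm:orbit}, and any $\de,L$ satisfying
\eqref{cond:eta}. Keep only the frequencies $\nu(n)$, $n\in\La$, in the norm of
$u(T)$. Then \eqref{eq:sizes}, \eqref{eq:nu} and Theorem \ref{thm:approx} give
\begin{equation}\label{eq:norms}
\|u(0)\|_{H^s}\le\de(3L)^s\|r(0)\|_s,\qquad
\|u(T)\|_{H^s}\ge\de(L/2)^s\big(\|r(T_0)\|_s-e^{sN^2-T_0}\big).
\end{equation}
For large $N$ we have $e^{sN^2-T_0}\le1\le\|r(0)\|_s$, and hence
$\|u(T)\|_{H^s}\gtrsim N^{(s-1)/2}\|u(0)\|_{H^s}$. So there is $C_s\ge1$ such
that
\begin{equation}\label{eq:growth}
\|u(T)\|_{H^s}\ge\KK\|u(0)\|_{H^s}\qquad\text{for}\quad
N=\big\lceil C_s\KK^{2/(s-1)}\big\rceil .
\end{equation}
Now let $\de=\KK^{-\sigma}/6$. Since $|v_n|\le\|V\|_{H^{s_0}}L^{-s_0}$ for
$|n|\ge L$, condition \eqref{cond:eta} holds once $L$ is large enough. Finally,
$0<\|u(0)\|_{L^2}\le6\de=\KK^{-\sigma}$ and
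\[
T=\de^{-2}N^4/30\lesssim\KK^{2\sigma+8/(s-1)},
\]
so $T\le\KK^c$ for large $\KK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\KK=\CCC/\mu$, take $N$ as in \eqref{eq:growth}, and put
$\de=\mu(3L)^{-s}/\|r(0)\|_s\le1$. Then $\|u(0)\|_{H^s}\le\mu$, and
$\|u(0)\|_{H^s}\ge6^{-s}\mu$ by \eqref{eq:nu}. After enlarging $C_s$ so that the
growth factor in \eqref{eq:growth} is $6^s\KK$, we obtain
$\|u(T)\|_{H^s}\ge\CCC$, provided that \eqref{cond:eta} holds.

We have $\|r(0)\|_s\le6e^{sN^2}$ and $\mu^{-1}\le\KK\le N^{(s-1)/2}$. For large
$N$ this gives $\de^{-2}\le e^{N^3}L^{2s}$, and so
\[
\eta\le L^{-2}+\|V\|_{H^{s_0}}\,e^{N^3}L^{2s-s_0}.
\]
As $s_0>2s$, condition \eqref{cond:eta} holds for $L=\lceil e^{BN^4}\rceil$,
with $B$ large and independent of $N$. Then
$T\le e^{N^3}L^{2s}N^4\le\exp(c\,\KK^{8/(s-1)})$ for a suitable $c$.
\end{proof}

\section{The spiral of frequencies: proof of Theorem \ref{thm:set}}\label{sec:set}
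Let $D=N^3$, and write $p^\perp$ for the rotation of $p$ by $\pi/2$. Start with
the unit square and one distant point,
\[
q_0=(0,0),\quad q_1=(1,0),\quad q_2=(1,1),\quad q_3=(0,1),\qquad p_0=(2D,D).
\]
For $0\le j<N$ we shall set
\begin{equation}\label{def:step}
m_j=t_jp_j^\perp,\qquad p_{j+1}=p_j+m_j,\qquad
t_j\in D^{-1}\ZZ\cap\big[D/|p_j|,\,2D/|p_j|\big].
\end{equation}
Then $D\le|m_j|\le2D$, and all the points lie in $D^{-N}\ZZ^2$. Multiplying
them by $D^N$ gives a subset of $\ZZ^2$ satisfying $1_\La$ and $3_\La$. Since
$|p_j|^2\le(5+4j)D^2\le9ND^2$, there are at least $N^{5/2}/3-1$ choices for
$t_j$.

Let $\La_j$ consist of the square, $p_0,\dots,p_j$ and $m_0,\dots,m_{j-1}$. We
choose the $t_j$ inductively so that:
\begin{itemize}
\item[(a)] the points of $\La_j$ are distinct, and each right triangle in
$\La_j$ belongs to one of the rectangles built so far;
\item[(b)] for $w\in\La_j\setminus\{0,p_j\}$, the numbers $w\cdot p_j$,
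$\ w\cdot p_j^\perp$ and $(w-p_j)\cdot p_j$ are nonzero.
\end{itemize}
For $j=0$, (b) is immediate. So is (a), because distinct vertices $w,w'$ of the
square satisfy $|p_0\cdot(w'-w)|\ge D>|w\cdot(w'-w)|$ and
$(p_0-w)\cdot(p_0-w')>0$.

Assume (a) and (b) for some $j<N$, and regard $t=t_j>0$ as a real variable. The
two new points are $y=y_0+tp_j^\perp$ with $y_0\in\{0,p_j\}$. They differ from
each other, and they lie outside $\La_j$ for all but $O(N)$ values of $t$. We
list the possible new right angles, with $w\ne w'$ denoting points of $\La_j$.
\begin{enumerate}
\item \emph{At $y$ in a triangle $\{y,w,w'\}$, or at $w$ in a triangle
$\{m_j,p_{j+1},w\}$.} Each is a quadratic equation in $t$ with leading
coefficient $|p_j|^2$, and excludes at most two values.
\item \emph{At $w$ in a triangle $\{y,w,w'\}$.} The equation is
\[
(y_0-w)\cdot(w'-w)+t\,p_j^\perp\cdot(w'-w)=0 .
\]
It excludes at most one value unless both coefficients vanish. In that case
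$w'-w$ is parallel to $p_j$ and $(y_0-w)\cdot p_j=0$, so $w\in\{0,p_j\}$ by
(b). Then $w'\cdot p_j^\perp=0$, so $w'\in\{0,p_j\}$ as well. The triangle
belongs to the new rectangle $(0,p_j,p_{j+1},m_j)$.
\item \emph{At a new point $y$ in a triangle $\{m_j,p_{j+1},w\}$.} This means
$(w-y_0)\cdot p_j=0$. By (b), $w\in\{0,p_j\}$, and the triangle again belongs to
the new rectangle.
\end{enumerate}
It remains to propagate (b). For $w\in\La_j\setminus\{0\}$, the expressions
\[
w\cdot p_{j+1}=w\cdot p_j+t\,w\cdot p_j^\perp,\qquad
w\cdot p_{j+1}^\perp=w\cdot p_j^\perp-t\,w\cdot p_j,\qquad
(w-p_{j+1})\cdot p_{j+1}
\]
are nonzero polynomials in $t$ of degree at most two. For $w=m_j$ they equal
$t^2|p_j|^2$, $t|p_j|^2$ and $-|p_j|^2$.

Altogether $O(N^2)$ values of $t$ are excluded, so for large $N$ one of the
choices in \eqref{def:step} remains. Property (a) for $j=N$ gives $2_\La$.
\qed

\section{The virial inequality: proof of Theorem \ref{thm:orbit}}\label{sec:orbit}
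Suppose that $r$ is supported in $\La$. A nonzero term of the sum in
\eqref{eq:res} comes from a right triangle $n_1,n_2,n_3$ in $\La$. By $2_\La$,
the point $n$ is then the fourth vertex of one of the rectangles in $1_\La$.
Thus \eqref{eq:res} restricts to sequences supported in $\La$, and each
rectangle contributes two equal terms at each of its vertices. Put
\[
\eps=N^{-3},\qquad r_{q_k}=b_k,\qquad r_{p_j}=\eps\al_j,\qquad
r_{m_j}=-i\eps\beta_j ,
\]
with $\al_j=0$ unless $0\le j\le N$, with $\beta_j=0$ unless $0\le j<N$, and
with $k$ taken modulo $4$. The restricted system is
\begin{align}
\dot\al_j&=2\eps\big(\ol{b_0}\,\al_{j-1}\beta_{j-1}
-b_0\,\al_{j+1}\ol{\beta_j}\big)-i\eps^2|\al_j|^2\al_j,\label{eq:alpha}\\
\dot\beta_j&=-2\eps\,b_0\,\ol{\al_j}\,\al_{j+1}
-i\eps^2|\beta_j|^2\beta_j,\label{eq:beta}\\
\dot b_k&=i\big(2b_{k-1}b_{k+1}\ol{b_{k+2}}-|b_k|^2b_k\big)
+2\eps^3P\,\mathbf 1_{k=0},\label{eq:b}
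\end{align}
where $P=\sum_j\al_j\beta_j\ol{\al_{j+1}}$. We take the initial values
\begin{equation}\label{def:initial}
\begin{gathered}
b_0=b_1=\sqrt2,\qquad b_2=b_3=1,\qquad \al_0=\al_1=\beta_0=1/\sqrt2,\\
\al_j=0\quad(2\le j\le N),\qquad \beta_j=\sqrt{1-j/N}\quad(1\le j<N),
\end{gathered}
\end{equation}
and follow the mean position on the spiral,
\[
X=\sum_jj\,|\al_j|^2 .
\]

We first record the conservation laws (the Manley--Rowe relations). With
$\phi_j=4\eps\re(\ol{b_0}\,\al_j\beta_j\ol{\al_{j+1}})$, the equations give
\[
\frac{d}{dt}|\al_j|^2=\phi_{j-1}-\phi_j,\qquad
\frac{d}{dt}|\beta_j|^2=-\phi_j,\qquad
\frac{d}{dt}\sum_k|b_k|^2=\eps^2\sum_j\phi_j .
\]
In particular,
\begin{equation}\label{eq:Xdot}
\dot X=\sum_j\phi_j=4\eps\re\big(\ol{b_0}P\big),
\end{equation}
and the quantities $|\beta_j|^2-|\beta_{j-1}|^2-|\al_j|^2$ and
$\sum|b_k|^2-\eps^2X$ are constant. By \eqref{def:initial}, at all times
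\begin{equation}\label{eq:MR}
|\beta_0|^2=|\al_0|^2,\qquad
|\beta_j|^2-|\beta_{j-1}|^2=|\al_j|^2-\frac1N\quad(1\le j\le N).
\end{equation}
Summing these identities and recalling that $\beta_N=0$, we obtain in turn
\begin{equation}\label{eq:bounds}
\sum_j|\al_j|^2=1,\qquad|\beta_j|\le1,\qquad|P|\le1,\qquad
\sum_k|b_k|^2\le6+\eps^2N\le7 .
\end{equation}
So the solution is global, and $\|r\|_{\ell^1}\le2\sqrt7+(2N+1)\eps\le6$.

Without its last term, \eqref{eq:b} has the solution
$(\sqrt2,\sqrt2,e^{3it},e^{3it})$, along which $b_0$ is constant. The next lemma
shows that the pump remains nearly steady in the full system.

\begin{lemma}\label{lem:pump}
For $t\ge0$ we have $|\dot b_0(t)|\lesssim\eps^3(1+t)$.
\end{lemma}

\begin{proof}
Without its last term, \eqref{eq:b} is the Hamiltonian system
$\dot b_k=i\,\partial h/\partial\ol{b_k}$, where
\[
h=4\re\big(b_0\ol{b_1}b_2\ol{b_3}\big)-\frac12\sum_k|b_k|^4 .
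\]
That system conserves $h$, $I=|b_0|^2+|b_1|^2$ and $J=|b_2|^2+|b_3|^2$. It
therefore conserves $E=IJ-2I-J+5-h$. Expanding the squares, one checks that
\[
E=\frac12\sum_{k=0,1}\big(|b_k|^2-2\big)^2
+\frac12\sum_{k=2,3}\big(|b_k|^2-1\big)^2
+|b_0b_2-b_1b_3|^2+\big|b_0\ol{b_3}-b_1\ol{b_2}\big|^2 .
\]
As a sum of squares of polynomials, $E$ satisfies $|\nabla E|\lesssim\sqrt E$
on the ball $\sum|b_k|^2\le7$. Along our solution only the term $2\eps^3P$
contributes to $\dot E$, so $|\dot E|\lesssim\eps^3\sqrt E$. Since $E(0)=0$, we
get $\max_{[0,t]}E\lesssim\eps^3t\max_{[0,t]}\sqrt E$, and hence
$\sqrt{E(t)}\lesssim\eps^3t$. Finally,
\[
\dot b_0=ib_0\big(2|b_3|^2-|b_0|^2\big)
-2ib_3\big(b_0\ol{b_3}-b_1\ol{b_2}\big)+2\eps^3P
=O\big(\sqrt E+\eps^3\big).\qedhere
\]
\end{proof}

\begin{lemma}[Virial inequality]\label{lem:virial}
If $N$ is large, then $\ddot X\ge-60\,\eps^2/N$ for $0\le t\le N/\eps$.
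\end{lemma}

\begin{proof}
Differentiate $P$ using \eqref{eq:alpha} and \eqref{eq:beta}. By
\eqref{eq:bounds}, the terms carrying $\eps^2$ add up to $O(\eps^2)$. The terms
carrying $\ol{b_0}$ telescope:
\[
2\eps\,\ol{b_0}\sum_j\big(\al_{j-1}\beta_{j-1}\beta_j\ol{\al_{j+1}}
-\al_j\beta_j\beta_{j+1}\ol{\al_{j+2}}\big)=0 .
\]
What remains is $\dot P=2\eps b_0W+O(\eps^2)$, where
\[
W=\sum_j|\beta_j|^2\big(|\al_j|^2-|\al_{j+1}|^2\big)
-\sum_j|\al_j|^2|\al_{j+1}|^2 .
\]
The first sum equals $\sum_j|\al_j|^2(|\beta_j|^2-|\beta_{j-1}|^2)$. By
\eqref{eq:MR} and the Cauchy--Schwarz inequality,
\[
W=\Big(\sum_j|\al_j|^4-\sum_j|\al_j|^2|\al_{j+1}|^2\Big)
-\frac1N\sum_{j\ge1}|\al_j|^2\ \ge\ -\frac1N .
\]
For $t\le N/\eps$, Lemma \ref{lem:pump} gives $|\dot b_0|\lesssim\eps^2N$.
Differentiating \eqref{eq:Xdot}, we conclude that
\[
\ddot X=8\eps^2|b_0|^2W+O\big(\eps^3+\eps|\dot b_0|\big)
\ge-\frac{56\,\eps^2}{N}-O(\eps^3N).
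\]
This proves the lemma, because $\eps^3N=\eps^2/N^2$.
\end{proof}

By \eqref{def:initial} and \eqref{eq:Xdot}, $X(0)\ge0$ and $\dot X(0)=2\eps$.
At the time $T_0=N^4/30=N/(30\eps)$, Lemma \ref{lem:virial} therefore gives
\[
X(T_0)\ge2\eps T_0-\frac{30\,\eps^2}{N}T_0^2=\frac N{30}.
\]
The numbers $|\al_j|^2$ sum to one, so \eqref{eq:sizes} and Jensen's inequality
yield
\[
\|r(T_0)\|_s^2\ge\eps^2R^{2s}\sum_jj^s|\al_j(T_0)|^2
\ge\eps^2R^{2s}(N/30)^s .
\]
At time zero only the modes $q_k$, $p_0$, $p_1$ and $m_j$ are excited. By
$3_\La$, and since $\eps R\ge1$ and $s>1$,
\[
1\le\|r(0)\|_s^2\lesssim(\eps R)^{2s}+\eps^2R^{2s}N\lesssim\eps^2R^{2s}N .
\]
Comparing the last two estimates proves Theorem \ref{thm:orbit}. \qed

\section{Averaging: proof of Theorem \ref{thm:approx}}\label{sec:approx}
A function has Fourier support in $\nu(\ZZ^2)$ exactly when it changes sign
under translation by $(\pi/L,0)$ and is invariant under translation by
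$(0,\pi/L)$. By uniqueness, $u(t)$ inherits these symmetries from $u(0)$. Its
Fourier support thus stays in $\nu(\ZZ^2)$, and the low modes of the potential
never act. Define $z=(z_n)_{n\in\ZZ^2}$ by
\[
a_{\nu(n)}(t)=\de\,e^{i(|\nu(n)|^2+2\MM)t}z_n(\tau),\qquad\tau=\de^2t .
\]
Since $u$ is smooth, $z$ is a $C^1$ curve in $\ell^1$, and $z(0)=r(0)$.

In \eqref{eq:Fourier}, the terms with $n_1=n$ or $n_3=n$ add up to
$(2\MM-|a_n|^2)a_n$. By \eqref{def:Omega}, the map $\nu$ multiplies $\Omega$ by
$4L^2$. With $\omega=4L^2\de^{-2}\ge L^2$, the equation for $z$ is therefore
\[
-i\frac{dz_n}{d\tau}=\EE_n(z)+\FF_n(\tau,z)-\de^{-2}v_{\nu(n)}z_n,\qquad
\FF_n(\tau,z)=\sum_{\AAA(n),\ \Omega\ne0}
e^{i\omega\Omega\tau}z_{n_1}\ol{z_{n_2}}z_{n_3}.
\]
Because $\ell^1$ is a convolution algebra, $\EE$ and $\FF(\tau,\cdot)$ are
bounded and Lipschitz on the ball $\|z\|_{\ell^1}\le7$, with absolute constants.
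Below, $C$ denotes absolute constants. In particular,
$\|\dot r\|_{\ell^1}\le C$.

We first estimate $\FF$ along the known solution $r$. If
$g=r_{n_1}\ol{r_{n_2}}r_{n_3}$ and $\Omega$ is a nonzero integer, integration by
parts gives
\[
\Big|\int_0^\tau e^{i\omega\Omega\theta}g(\theta)\,d\theta\Big|
\le\frac1\omega\Big(|g(0)|+|g(\tau)|+\int_0^\tau|\dot g(\theta)|\,d\theta\Big).
\]
Summing over all triples, we obtain
\[
\Big\|\int_0^\tau\FF(\theta,r(\theta))\,d\theta\Big\|_{\ell^1}
\le CT_0L^{-2}\le C\eta T_0,\qquad0\le\tau\le T_0 .
\]

Now let $\xi=z-r$. It satisfies $\xi(0)=0$ and
\[
-i\frac{d\xi}{d\tau}=\big[\EE(z)-\EE(r)\big]+\big[\FF(\tau,z)-\FF(\tau,r)\big]
+\FF(\tau,r)-\de^{-2}\big(v_{\nu(n)}z_n\big)_n .
\]
As long as $\tau\le T_0$ and $\|\xi\|_{\ell^1}\le1$, the two brackets have norm
at most $C\|\xi\|_{\ell^1}$, and the last term has norm at most $7\eta$ by
\eqref{eq:nu}. Hence, for an absolute constant $C_0$,
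\[
\|\xi(\tau)\|_{\ell^1}\le C_0\eta T_0
+C_0\int_0^\tau\|\xi(\theta)\|_{\ell^1}\,d\theta .
\]
Take $A=2C_0+1$. Gronwall's lemma and \eqref{cond:eta} give
\[
\|\xi(\tau)\|_{\ell^1}\le C_0\eta T_0e^{C_0T_0}\le\eta\,e^{2C_0T_0}
\le e^{-T_0}<1 .
\]
By continuity, this bound holds on all of $[0,T_0]$. Since
$|z_n(T_0)|=\de^{-1}|a_{\nu(n)}(T)|$, Theorem \ref{thm:approx} follows. \qed

\end{document}
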